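# Conservative Extensions and Uniform Interpolants in the Guarded Two-Variable Fragment with Counting

Claude

*Autonomous unpublished manuscript*

## Abstract

An extension of a theory is conservative if it has no new consequences in the old signature. Jung, Lutz, Martel, Schneider and Wolter proved that this property is decidable for the guarded two-variable fragment GF². They left open what happens when counting quantifiers are added, and what happens over finite models.

We answer both questions for the resulting logic GC². Over arbitrary interpretations, deciding conservative extensions is 2ExpTime-complete, even with numbers coded in binary. Over finite interpretations it is undecidable.

The upper bound rests on a characterisation of the consequences that a GC²-sentence has in a given signature. As a further application we show that the existence of uniform interpolants is 2ExpTime-complete for GC² and decidable for GF².

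# 1. Introduction

## 1.1 Conservative Extensions in Context

### 1.1.1 An Example

Whoever adds axioms to an ontology wants to know whether the meaning of the existing vocabulary has changed. In the presence of counting, the answer depends on whether infinite interpretations are admitted.

Let $\varphi_1$ say that only teams have members, that each team has at least two members, and that nobody is a member of two teams. Let $\varphi_2$ add, with a new role, that each member mentors a team and that no team has two mentors.

In a finite model of $\varphi_1\wedge\varphi_2$ there are at least twice as many members as teams and at most as many members as teams. So there are no teams, which is a new consequence. Over arbitrary interpretations nothing new follows: in the union of countably many copies of a countable model of $\varphi_1$, mentors can always be assigned.

### 1.1.2 Decidable and Undecidable Cases

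Deciding conservative extensions is 2ExpTime-complete for $\mathcal{ALC}$ [4] and $\mathcal{ALCQI}$ [13], and undecidable for $\mathcal{ALCQIO}$ [13]. In these results the consequences compared are concept inclusions.

Jung et al. [6] compared arbitrary sentences. They obtained undecidability for the two-variable fragment and for the guarded fragment, and 2ExpTime-completeness for their intersection GF². Among the open cases they name guarded counting quantifiers and finite models. The two belong together, since GF² has the finite model property and loses it when counting is added.

The extension GC² has an ExpTime-complete satisfiability problem, both in general and in the finite [8, 17]. It contains $\mathcal{ALCQI}$ with role inclusions and a universal role without counting.

A related problem asks whether the consequences of a sentence in a given signature are finitely axiomatisable, i.e. whether a uniform interpolant exists. It is 2ExpTime-complete for $\mathcal{ALC}$-TBoxes [14]; see [7] for a survey. For GF², it is shown in [6] how to recognise a given uniform interpolant. We know of no earlier procedure which decides existence for GF² or GC².

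### 1.1.3 Contribution

| Logic | Problem | Result | Theorem |
|---|---|---|---|
| GC² | conservative extension, $\Sigma$-entailment | 2ExpTime-complete | 3.3.1 |
| GC² | existence of uniform interpolants | 2ExpTime-complete | 3.4.1 |
| GF² | existence of uniform interpolants | in 3ExpTime | 3.5.1 |
| GC² | finite conservative extension | $\Pi^0_1$-complete | 4.1.1 |

Several ideas are borrowed:

- Disjoint unions are combined with $\omega$-saturation, and types are replaced by sets of types, as in [15, Theorem 2.3.7 and Section 6.1].
- Refutations are a form of type elimination [16].
- Markers which recur on every branch replace an unknown depth bound, as in [6].
- Approximating a uniform interpolant by depth, and reducing conservative extensions to its existence, follow [14].
- Letting the opponent decide when a delay ends is akin to the alternating-colour technique [10].
- Section 4 detects faulty computations as is done for weighted automata [1, 9].

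### 1.1.4 Structure of the Paper

Section 2 characterises the $\Sigma$-consequences of a sentence by a descending chain of sentences. Section 3 turns this characterisation into decision procedures. Section 4 treats finite interpretations and Section 5 concludes.

## 1.2 Preliminaries

A *signature* is a finite set of unary and binary predicate symbols. The formulae of GC² use only the variables $x$ and $y$. They are built from atoms, including equalities, by Boolean connectives and by

- $\exists x\,\chi$, where $\chi$ has no free variable other than $x$;
- $\exists^{\geq n}y\,(\gamma\wedge\chi)$, where $\gamma$ is $Rxy$ or $Ryx$, and $n\geq1$ is written in binary.

The roles of $x$ and $y$ may be exchanged. Allowing only $n=1$ gives GF², up to trivial rewriting. A *$\Sigma$-sentence* is a sentence of the logic in hand whose predicate symbols are in $\Sigma$.

**Definition 1.2.1.**

1. $\varphi_1$ *$\Sigma$-entails* $\varphi_2$ if every $\Sigma$-sentence implied by $\varphi_2$ is implied by $\varphi_1$.
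2. $\varphi_1\wedge\varphi_2$ is a *conservative extension* of $\varphi_1$ if $\varphi_1$ $\mathrm{sig}(\varphi_1)$-entails $\varphi_1\wedge\varphi_2$.
3. A *uniform $\Sigma$-interpolant* of $\varphi$ is a $\Sigma$-sentence which is implied by $\varphi$ and implies all $\Sigma$-sentences implied by $\varphi$.

The *finite* variants use implication over finite interpretations. ◇

Let $\mathfrak I$ be a $\Sigma$-interpretation. The *1-type* $\mathrm{tp}(a)$ consists of the atoms $Px$ and $Rxx$ true of $a$. For $a\neq b$, the *2-type* $\mathrm{tp}(a,b)$ consists of the atoms $Rxy$ and $Ryx$ true of $(a,b)$. If it is not empty, $a$ and $b$ are *neighbours*. The words *forest*, *tree*, *component* and *degree* refer to the graph of neighbours. Paths in a forest do not repeat elements.

An induction on formulae yields the following.

**Observation 1.2.2.** *An interpretation satisfies the same GC²-sentences as each non-empty disjoint union of copies of it.*

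We shall use compactness, the existence of $\omega$-saturated elementary extensions, and the positional determinacy of finite parity games [3].

# 2. The Characterisation of $\Sigma$-Consequences

Throughout this section $\Sigma$ is fixed.

## 2.1 Systems

We first replace sentences by local constraints. These will be evaluated in monoids $V=\{0,\dots,N\}^d$, with componentwise addition truncated at $N$. An infinite sum in $V$ is the supremum of its finite subsums. We set $M:=dN+1$ and say that $v$ *absorbs* $u$ if $v+u=v$.

**Lemma 2.1.1.** *Every family in $V$ with sum $v$ has a subfamily of fewer than $M$ members with sum $v$, and $v$ absorbs all remaining members. For $S\subseteq V$, the set of sums of $\kappa$-indexed families from $S$ is the same for all cardinals $\kappa\geq M$.*

*Proof.* Add members for as long as one of them increases the partial sum. This happens at most $dN$ times. For the second claim, a family of at least $M$ members has a remaining member. This member can be repeated as often as needed, in place of all remaining members. □

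**Definition 2.1.2.** A *system* $\mathcal S$ consists of

1. a finite set $T$ of *states*, each with a 1-type $\mathrm{tp}(t)$;
2. a finite set $E$ of *arcs* with an involution $e\mapsto\bar e$, where each arc has a source $s(e)\in T$ and a 2-type $\mathrm{tp}(e)$, and $\mathrm{tp}(\bar e)$ is the converse of $\mathrm{tp}(e)$;
3. a monoid $V$ as above, weights $w(e)\in V$, and a set $F_t\subseteq V$ for each state $t$;
4. a list of *required* subsets of $T$, among them $T$ itself.

An arc is *hidden* if its 2-type is empty. The *size* of $\mathcal S$ is the length of its explicit description, with $V$ written out. ◇

A *run* $r$ on $\mathfrak I$ chooses a symmetric irreflexive set of *links* containing all pairs of neighbours. It gives each element $a$ a state $r(a)$ of type $\mathrm{tp}(a)$. It gives each link $(a,b)$ an arc $r(a,b)$ with source $r(a)$ and type $\mathrm{tp}(a,b)$. We demand
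$$r(b,a)=\overline{r(a,b)}\qquad\text{and}\qquad\sum_b w(r(a,b))\in F_{r(a)}.$$
The system *accepts* $\mathfrak I$ if some run uses a state from each required set. A family of systems accepts what one of its members accepts.

**Proposition 2.1.3.** *From $\varphi\in\mathrm{GC}^2$ and $\Sigma$ one can compute in exponential time a family $\mathbf S(\varphi)$ which accepts exactly the $\Sigma$-reducts of models of $\varphi$. For $\varphi\in\mathrm{GF}^2$ we have $N=1$, and each $F_t$ is closed under addition.*

*Proof.* Let $\sigma:=\mathrm{sig}(\varphi)\cup\Sigma$. There is one system for each assignment of truth values to the subsentences $\exists x\chi$ which makes $\varphi$ true.

A state is a 1-type over $\sigma$ together with a truth value for each counting subformula. With the assignment, it determines the value of every subformula with one free variable. If $\exists x\chi$ is assigned false, we discard the states satisfying $\chi$. If it is assigned true, these states form a required set.

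An arc is a triple $(t,\tau,t')$, where $\tau$ is a non-empty 2-type over $\sigma$. It determines the value of every subformula at a pair of distinct elements.

The monoid has one coordinate for each subformula $\exists^{\geq n}y(\gamma\wedge\chi)$, and $N$ is the largest such $n$, or $1$ if there is none. An arc has weight $1$ in this coordinate if it makes $\gamma\wedge\chi$ true, and $0$ otherwise. The state $t$ determines whether $y=x$ is a further witness. Taking this into account, $F_t$ contains the vectors which agree with the truth values recorded in $t$. For GF², each coordinate is thereby either fixed or unconstrained.

Finally, restrict all types to $\Sigma$. A model of $\varphi$ yields a run through its true values. Conversely, the $\sigma$-types in an accepting run define an expansion of $\mathfrak I$. By induction on subformulae, all recorded values are correct in this expansion. □

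**Corollary 2.1.4.** *Every satisfiable GC²-sentence has a model which is a forest of finite degree.*

*Proof.* Take $\Sigma=\mathrm{sig}(\varphi)$ and an accepting run. By Lemma 2.1.1, at each element we can select at most $M$ links, including any prescribed one, without changing the sum.

Start with one root for each state that occurs, and give it children according to a selection at an element with this state. For a child entered by the arc $e$, take a selection containing a link with arc $\bar e$, and let its other links lead to new children. The resulting forest carries an accepting run. □

## 2.2 Stubs and Tests

Hidden arcs may join distant parts of an interpretation. We shall therefore leave their far ends open. From now on, $G$ denotes a set of hidden arcs of $\mathcal S$ which is closed under $e\mapsto\bar e$. The *goals* of $(\mathcal S,G)$ are the required sets and the arcs in $G$.

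**Definition 2.2.1.** A *star* at $a$ consists of

- a state $t$ of type $\mathrm{tp}(a)$,
- for each neighbour $b$, an arc with source $t$ and type $\mathrm{tp}(a,b)$,
- a finite multiset of *stubs*, which are arcs from $G$ with source $t$,

such that all these weights sum to a member of $F_t$. The star *achieves* a required set $B$ if $t\in B$, and it achieves $e\in G$ if $e$ is one of its stubs.

A *$G$-run* chooses a star at every element so that neighbours use mutually inverse arcs towards each other. ◇

**Lemma 2.2.2.**

1. *If $\mathcal S$ accepts $\mathfrak I$, there is $G$ such that each goal is achieved somewhere by some $G$-run on $\mathfrak I$.*
2. *If each goal is achieved somewhere by some $G$-run on $\mathfrak I$, then $\mathcal S$ accepts a disjoint union of copies of $\mathfrak I$.*

*Proof.* For 1., let $G$ consist of the hidden arcs of an accepting run. Turn hidden links into stubs. By Lemma 2.1.1, finitely many suffice at each element, and a prescribed one can be kept.

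For 2., start with one copy of $\mathfrak I$ for each required set, carrying a $G$-run which achieves it. For each unmatched stub $e$, add a new copy with a $G$-run achieving $\bar e$, and match the two stubs by a link. Repeat this $\omega$ times. Each new link leads to a copy of its own, so no pair is linked twice. □

For neighbours $a,b$ we define sets of arcs, called *messages*. Let $m_0(a,b)$ contain all arcs of type $\mathrm{tp}(a,b)$. The *message rule* is:

> $e\in m_{k+1}(a,b)$ iff some star at $b$ uses $\bar e$ towards $a$, and uses an arc from $m_k(b,c)$ towards each neighbour $c\neq a$.

The rule is monotone, so $m_{k+1}\subseteq m_k$. The arcs of a $G$-run belong to all $m_k$.

**Definition 2.2.3.** A *test* is a triple $(\mathcal S,G,g)$, where $g$ is a goal. An element $a$ *passes* it *at depth $k$* if some star at $a$ achieves $g$ and uses an arc from $m_k(a,b)$ towards each neighbour $b$. Otherwise $a$ *fails* it at depth $k$. ◇

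Passing is preserved when $k$ decreases or $G$ grows.

Let $W:=\mathfrak P(V)^T$, a commutative monoid under pointwise addition of sets. For a set $m$ of arcs, define $\langle m\rangle\in W$ by
$$\langle m\rangle(t):=\{w(e)\mid e\in m,\ s(e)=t\}.$$
Infinite sums in $W$ are formed by choosing one member from each summand.

**Observation 2.2.4.** *The message $m_{k+1}(a,b)$ is determined by $\mathrm{tp}(b)$, $\mathrm{tp}(a,b)$ and $\sum_{c\neq a}\langle m_k(b,c)\rangle$. Whether $a$ passes a given test at depth $k$ is determined by $\mathrm{tp}(a)$ and $\sum_b\langle m_k(a,b)\rangle$.*

**Lemma 2.2.5.** *Passing $(\mathcal S,G,g)$ at depth $k$ is expressed by a GC²-formula $\pi^k_{\mathcal S,G,g}(x)$ over $\Sigma$.*

*Proof.* We show by induction on $k$ that "$m_k(x,y)=m$" is expressible for neighbours $x,y$. This is clear for $k=0$.

By Lemma 2.1.1, the sums in Observation 2.2.4 depend only on how often each message occurs, counted up to $M$. The neighbours with a given message and a given 2-type can be counted up to $M+1$ by quantifiers guarded by an atom of that type. To leave out $a$ among the neighbours of $b$, subtract one from the count for the message $m_k(b,a)$. That message is itself expressible by the induction hypothesis.

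A Boolean combination of these formulae gives the step case, and likewise gives $\pi^k$. □

## 2.3 The Characterisation Theorem

For a finite family $\mathbf S$ of systems we set
$$\rho_k:=\bigvee_{\mathcal S\in\mathbf S}\ \bigvee_G\Big(\forall x\,\pi^k_{\mathcal S,G,T}(x)\ \wedge\bigwedge_{g\text{ goal}}\exists x\,\pi^k_{\mathcal S,G,g}(x)\Big).$$
Then $\rho_{k+1}\models\rho_k$.

**Theorem 2.3.1.**

1. *Every interpretation accepted by $\mathbf S$ satisfies all $\rho_k$.*
2. *Let $\psi$ be a GC²-sentence over any signature. If $\psi\wedge\rho_k$ is satisfiable for every $k$, then $\psi$ has a model whose $\Sigma$-reduct is accepted by $\mathbf S$.*

The degree of a forest model of $\psi\wedge\rho_k$ may grow with $k$. Hence the limit can have infinite degree, and we need the following lemma in place of König's Lemma.

**Lemma 2.3.2.** *Let $\mathfrak I$ be an $\omega$-saturated forest. If $a$ passes $(\mathcal S,G,g)$ at all depths, then the component of $a$ has a $G$-run which achieves $g$ at $a$.*

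*Proof.* Put $m_\infty:=\bigcap_k m_k$. Fix an element $b$ and a side condition for stars at $b$, of one of two kinds:

- the star achieves a given goal;
- the star uses a given arc towards a given neighbour, and this neighbour is exempt from all conditions on messages.

We claim: if for every $k$ there is such a star with arcs from $m_k$, then there is one with arcs from $m_\infty$.

By Lemma 2.1.1, each such star can be described by its state $t$, its sum $v$, and a list of at most $M$ arcs and stubs with sum $v$. The list includes the prescribed arc or stub, if there is one. All remaining neighbours carry arcs with source $t$ whose weights $v$ absorbs. There are finitely many descriptions. So one of them works for infinitely many $k$, and hence for all $k$.

Let $\Phi_k(\vec y)$ say the following:

- $\vec y$ are distinct non-exempt neighbours of $b$, to which $m_k$ allows the arcs listed for such neighbours;
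- for every remaining non-exempt neighbour, $m_k$ allows an arc with source $t$ whose weight $v$ absorbs.

This is a first order formula with at most two parameters. Each $\Phi_k$ is satisfiable in $\mathfrak I$, and $\Phi_{k+1}$ implies $\Phi_k$. By saturation, one tuple satisfies all of them. For each remaining neighbour, the suitable arcs form a descending chain of non-empty finite sets, so one of them lies in $m_\infty$. This proves the claim.

Apply the claim at $a$ with the goal $g$. If the star obtained uses $e\in m_\infty(a,b)$, apply the claim at $b$, prescribing $\bar e$ towards $a$. Continuing away from $a$ gives the $G$-run. □

*Proof of Theorem 2.3.1.* Item 1. follows from the first part of Lemma 2.2.2.

For 2., being a forest is expressed by a set of first order sentences. By Corollary 2.1.4 and compactness, there is an $\omega$-saturated forest $\mathfrak I$ satisfying $\psi$ and all $\rho_k$. One pair $(\mathcal S,G)$ satisfies its disjunct for all $k$.

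Every element passes $(\mathcal S,G,T)$ at all depths. So by Lemma 2.3.2 every component of the $\Sigma$-reduct has a $G$-run. By saturation, each goal has an element which passes its test at all depths. Hence each goal is achieved by a $G$-run on the whole reduct.

By Lemma 2.2.2, $\mathcal S$ accepts the $\Sigma$-reduct of a disjoint union of copies of $\mathfrak I$. This union satisfies $\psi$ by Observation 1.2.2. □

**Corollary 2.3.3.** *Let $\rho_k$ be formed for $\mathbf S(\varphi)$. Then $\varphi\models\rho_k$ for all $k$. If $\varphi\models\chi$, where $\chi\in\mathrm{GC}^2$ and $\mathrm{sig}(\chi)\cap\mathrm{sig}(\varphi)\subseteq\Sigma$, then $\rho_k\models\chi$ for some $k$. Consequently:*

1. *$\varphi_1$ $\Sigma$-entails $\varphi$ iff $\varphi_1\models\rho_k$ for all $k$.*
2. *$\varphi$ has a uniform $\Sigma$-interpolant iff the chain $(\rho_k)$ is eventually constant up to equivalence.*

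*Proof.* Apply Theorem 2.3.1 to $\neg\chi$. If it were satisfiable with every $\rho_k$, it would have a model which can be expanded to a model of $\varphi$. The two items follow directly. □

In particular, GC² has Craig interpolation.

# 3. Application

We shall measure running times in the total size of the systems involved. "Exponential" means $2^{n^{O(1)}}$.

## 3.1 Refutations

The sentence $\rho_k$ has exponentially many disjuncts in the size of $\mathbf S$. Its failure can nevertheless be explained by polynomially many tests.

**Definition 3.1.1.** A *refutation of $\mathcal S$* is a sequence $G_0,\dots,G_p$ together with a final test. Here $G_0$ is the set of all hidden arcs, and $G_{i+1}=G_i\setminus\{e_i,\bar e_i\}$ for a chosen $e_i\in G_i$. The tests $(\mathcal S,G_i,e_i)$ are declared *universal*. The final test is one of the following:

- $(\mathcal S,G_p,B)$ for a required set $B$, declared universal;
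- $(\mathcal S,G_p,T)$, declared *existential*.

A refutation of $\mathbf S$ consists of one refutation for each member. It *holds at depth $\ell$* if, at this depth, each universal test is failed by all elements and each existential test by some element. ◇

**Lemma 3.1.2.** *$\mathfrak I\not\models\rho_\ell$ iff some refutation of $\mathbf S$ holds in $\mathfrak I$ at depth $\ell$.*

*Proof.* Suppose that a refutation holds and the disjunct for $(\mathcal S,G)$ is true. Then $G\subseteq G_i$ for all $i$, by induction. Indeed, if $e_i\in G\subseteq G_i$, some element passes $(\mathcal S,G,e_i)$ and hence $(\mathcal S,G_i,e_i)$, which is impossible. Now $G\subseteq G_p$ contradicts the final test.

Conversely, remove pairs $e_i,\bar e_i$ for as long as some $(\mathcal S,G_i,e_i)$ with $e_i\in G_i$ is failed everywhere. The disjunct for the resulting set $G_p$ is false, and a false conjunct of it supplies the final test. □

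## 3.2 Algorithm to Determine Solvable and Approximable Tasks

**Definition 3.2.1.** A *task* consists of a test $(\mathcal S,G,g)$ and two finite sets of tests $\Theta$ and $\Theta_0$. A *candidate* is a rooted tree of finite degree such that, for some $\ell$, all elements fail all tests in $\Theta$ at depth $\ell$, and the root fails all tests in $\Theta_0$ at depth $\ell$.

1. The task is *solvable* if some candidate has a $G$-run achieving $g$ at the root.
2. It is *approximable* if for every $k$ there is a candidate in which, at depth $k$, all elements pass $(\mathcal S,G,T)$ and the root passes $(\mathcal S,G,g)$. ◇

**Proposition 3.2.2.** *Solvability and approximability are decidable in exponential time.*

Neither $k$ nor $\ell$ is bounded in advance. We shall remove both from the local conditions by annotating the tree.

Each edge between elements $a$ and $b$ receives a *profile*. It records which end is the parent, the 2-type, and the following data for $j\in\{0,1\}$:

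- whether the edge belongs to *cut $j$*;
- for each test in $\Theta\cup\Theta_0$, sets $n_j(a,b)\subseteq m_0(a,b)$ and $n_j(b,a)\subseteq m_0(b,a)$;
- arcs $r_j(a,b)$ and $r_j(b,a)$ of $\mathcal S$;
- whether the edge is a *$j$-break*, where the two arcs $r_j$ must be mutually inverse if it is not.

The profile also records a *zone*, 0 or 1, for each end. Both ends of a $j$-break must have zone $j$. An edge whose ends have different zones is a *switch*. Switches and breaks are called *events*.

The annotation is *consistent at $a$* if, for $j\in\{0,1\}$:

1. All edges at $a$ agree on its zone.
2. The arcs $r_j(a,\cdot)$ belong to a star at $a$, which achieves $g$ if $a$ is the root.
3. For each test and each neighbour $b$, the set $n_j(b,a)$ equals $m_0(b,a)$ if the edge is in cut $j$. Otherwise it is obtained by the message rule from the sets $n_j(a,c)$ with $c\neq b$.
4. Each test in $\Theta$, and at the root also each test in $\Theta_0$, is failed at $a$ when the messages are replaced by $n_0$, or when they are replaced by $n_1$.

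A *certificate* is a rooted tree of finite degree with an everywhere consistent annotation such that, for some $h$, every downward path of $h$ edges meets both cuts. It is *$k$-slow* if on each branch there is no event among the first $k$ edges, nor among the $k$ edges following a switch.

**Lemma 3.2.3.** *A task is solvable iff it has a certificate without events. It is approximable iff it has a $k$-slow certificate for every $k$.*

*Proof.* We treat the cuts and the runs separately.

*Certificates are candidates.* By induction on $\ell$: if every path of $\ell+1$ edges beginning with $(a,b)$ meets cut $j$, then $m_\ell(a,b)\subseteq n_j(a,b)$. A path in a rooted tree first ascends and then descends, so the premise holds for $\ell=2h$. Condition 4 now gives failure at depth $2h$.

*Candidates can be given cuts.* Let $\ell\geq1$ be as in Definition 3.2.1. The *level* of an edge is the depth of its lower end. Put an edge into cut $j$ if its level is congruent to $2\ell j$ modulo $4\ell$. Removing either cut leaves finite components, so condition 3 defines the sets $n_j$ by recursion.

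By induction on $i$: if no path of at most $i$ edges beginning with $(a,b)$ meets cut $j$, then $n_j(a,b)\subseteq m_i(a,b)$. The edges on paths of at most $\ell$ edges from $a$ have their levels among $2\ell$ consecutive integers. So they avoid one of the two cuts, and condition 4 follows.

*Solvability.* Given a $G$-run, use it for both $r_0$ and $r_1$, with all zones 0 and no breaks. Conversely, without breaks $r_0$ is a $G$-run.

*Slow certificates give approximations.* Take a $2k$-slow certificate. On a path between a 0-break and a 1-break there is a switch. As the path first ascends and then descends, one of the two breaks lies below this switch. So at least $2k$ edges separate the breaks.

Hence for each element $a$ there is $j$ such that no path of at most $k$ edges from $a$ meets a $j$-break. By induction, $r_j(a,b)\in m_k(a,b)$ for all neighbours $b$. By condition 2, $a$ passes $(\mathcal S,G,T)$ at depth $k$, and the root passes $(\mathcal S,G,g)$.

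*Approximations give slow certificates.* Put $L:=k+1$ and take a candidate which passes at depth $4L$. An element of depth $\delta$ gets the zone $\lfloor\delta/2L\rfloor\bmod2$. An edge whose level is congruent to $L$ modulo $2L$ is a $j$-break, where $j$ is the zone of its ends. Events then occur exactly at the levels divisible by $L$, so the annotation is $k$-slow.

Each component left by removing the $j$-breaks has height less than $4L$. Its top element passes at depth $4L$. Unfolding the message rule from there gives compatible stars on the component, and these define $r_j$. For the component of the root we use the goal $g$. □

We search for certificates by a game between **I** and **II**. A position consists of a *mode*, either *wait* or *free*, and either the symbol *root* or the profile of the edge just traversed. The game starts at *root* in wait mode. A round is played as follows.

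1. **II** chooses a 1-type for the current element and a finite list of profiles for the edges to its children, consistently at this element. In wait mode, none of these edges may be an event.
2. **I** chooses one of these profiles.
3. If the mode was wait, **I** chooses the new mode. If it was free, the new mode is wait exactly when the chosen edge is a switch.

A player who cannot move loses. **II** wins an infinite play if it stays in wait mode from some point on, or if it meets both cuts infinitely often.

Only the set of profiles in a list matters, so the arena is finite. With one more bit, recording which cut is awaited, this is a parity game with three priorities. Let $K$ be the number of positions at which **II** moves.

**Lemma 3.2.4.** *Player* **II** *wins iff there is a $k$-slow certificate for every $k$.*

*Proof.* Suppose that **II** has a positional winning strategy, and let $k\geq1$. Let **I** always end the wait mode after exactly $k$ rounds. Unfolding the strategy gives a consistent $k$-slow tree, generated by a finite graph of positions with a counter.

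Every infinite branch is in free mode infinitely often, and so meets both cuts infinitely often. Hence no reachable cycle of the finite graph avoids a cut. This gives the bound $h$.

Otherwise **I** has a positional winning strategy. Against it, the wait mode never lasts for more than $K$ consecutive rounds. For else a position would repeat, and **II** could repeat her moves and stay in wait mode forever.

If there were a $(K+1)$-slow certificate, **II** could therefore legally play along it. The play would end with **I** unable to move, or it would meet both cuts infinitely often. Either way she would win, a contradiction. □

*Proof of Proposition 3.2.2.* By Lemmas 3.2.3 and 3.2.4, the game decides approximability. For solvability we forbid all events and play in free mode throughout. The same argument then shows that **II** wins iff there is a certificate without events.

There are exponentially many profiles, since only types occurring in $\mathcal S$ are relevant. The usual fixpoint algorithm solves a parity game with three priorities by polynomially many, in $K$, queries of the following form: *given a position and a set $Y$ of profiles, does* **II** *have a consistent list with all members in $Y$?* It remains to answer these queries in exponential time, although the lists have no given length bound.

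Let $\widehat W$ be the product of one monoid $W$ for each test and each $j$, and one for each $r_j$, where an arc is treated as a singleton message. It has exponential size. Each edge at the current element contributes a member of $\widehat W$.

Fix the 1-type and zone of the element. As in Observation 2.2.4, consistency is then a condition on the total sum, together with one condition for each edge. The latter depends only on the profile of this edge and on the sum over the other edges.

Form a graph on $\widehat W\times\widehat W$. It has an arrow from $(u,z+v)$ to $(u+z,v)$ if some profile in $Y$ has the right zone, contributes $z$, and meets its condition for the sum $u+v$. Let $u_0$ be the contribution of the edge to the parent, or $0$ at the root. A consistent list exists iff there is $v_0$ such that

- $v_0$ meets the condition of the parent edge, if there is one;
- $u_0+v_0$ meets the condition on the total;
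- some pair $(u,0)$ is reachable from $(u_0,v_0)$.

Indeed, the pairs along such a path are the prefix and suffix sums of the list. This is a reachability problem of exponential size. □

## 3.3 The $\Sigma$-Entailment Problem

Consider a pair $(\mathcal S,G)$ and a refutation whose universal tests form the set $\Theta$. *Their tasks* are

- $(\mathcal S,G,g)$ with $\Theta$ and $\Theta_0=\emptyset$, for each goal $g$;
- $(\mathcal S,G,T)$ with $\Theta$ and $\Theta_0=\{\theta\}$, for each existential test $\theta$.

**Theorem 3.3.1.** *For GC², deciding $\Sigma$-entailment and deciding conservative extensions are 2ExpTime-complete.*

*Proof.* We show that $\varphi_1$ does not $\Sigma$-entail $\varphi_2$ iff there are $\mathcal S\in\mathbf S(\varphi_1)$, a set $G$ and a refutation of $\mathbf S(\varphi_2)$ all of whose tasks are solvable. Let $\rho_\ell$ be formed for $\mathbf S(\varphi_2)$.

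Suppose that entailment fails. By Corollaries 2.3.3 and 2.1.4, some $\varphi_1\wedge\neg\rho_\ell$ has a forest model of finite degree. For its $\Sigma$-reduct, Lemma 2.2.2 provides $(\mathcal S,G)$ and Lemma 3.1.2 provides a refutation. Each task is solved by a component, rooted at an element which achieves the goal or fails the existential test.

Conversely, take the disjoint union $\mathfrak I$ of solutions to all tasks. The refutation holds in $\mathfrak I$ at the largest of the depths involved, say $\ell$. Each goal is achieved by a $G$-run on $\mathfrak I$. By Lemma 2.2.2, a union of copies of $\mathfrak I$ is the reduct of a model of $\varphi_1$. It violates $\rho_\ell$, so entailment fails.

The two families have exponential size. Hence there are doubly exponentially many choices of $(\mathcal S,G)$ and of a refutation. Each choice has exponentially many tasks of exponential size. Proposition 3.2.2 gives the upper bound.

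For the lower bound we cite [6]: deciding conservative extensions is 2ExpTime-hard in every fragment of first order logic which contains GF². □

## 3.4 The Uniform Interpolant Existence Problem

**Theorem 3.4.1.** *Deciding whether a GC²-sentence has a uniform $\Sigma$-interpolant is 2ExpTime-complete.*

**Lemma 3.4.2.** *For a finite family $\mathbf S$, it is decidable in exponential time whether the chain $(\rho_k)$ is eventually constant.*

*Proof.* The chain is not eventually constant iff for every $k$ some $\rho_k\wedge\neg\rho_\ell$ is satisfiable. By Corollary 2.1.4, we may restrict attention to forests of finite degree.

There are finitely many pairs $(\mathcal S,G)$ and finitely many refutations, and each disjunct becomes weaker as $k$ decreases. So, by Lemma 3.1.2, the condition is equivalent to the existence of one pair and one refutation with the following property: for every $k$, some forest satisfies the disjunct for $(\mathcal S,G)$ at depth $k$, while the refutation holds in it at some depth.

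Passing to components in one direction and to disjoint unions in the other, this says that all their tasks are approximable. We enumerate the choices and apply Proposition 3.2.2. □

*Proof of Theorem 3.4.1.* The upper bound follows from Corollary 2.3.3 and Lemma 3.4.2.

For the lower bound, let $\varphi_1,\varphi_2$ be given and let $P,Q,S$ be fresh. Put $\Sigma:=\mathrm{sig}(\varphi_1)\cup\{P,S\}$ and
$$\eta:=\forall x(Px\to Qx)\wedge\forall x\big(Qx\to\exists y(Sxy\wedge Qy)\big),\qquad\varphi:=\varphi_1\wedge(\varphi_2\vee\eta).$$

Suppose that $\varphi_1\wedge\varphi_2$ is a conservative extension of $\varphi_1$. By Corollary 2.3.3, applied to the signature $\mathrm{sig}(\varphi_1)$, every $\Sigma$-sentence implied by $\varphi_1\wedge\varphi_2$ is implied by $\varphi_1$. So $\varphi_1$ is a uniform $\Sigma$-interpolant of $\varphi$.

Otherwise there is a $\mathrm{sig}(\varphi_1)$-sentence $\psi$ which is satisfiable with $\varphi_1$, but not with $\varphi_1\wedge\varphi_2$. Let $\lambda_k$ say that $k$ successive $S$-steps are possible from each element of $P$. Then $\varphi\models\psi\to\lambda_k$ for all $k$.

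Assume that $\chi$ is a uniform $\Sigma$-interpolant of $\varphi$. An $\omega$-saturated $\Sigma$-interpretation satisfying $\varphi_1$ and all $\lambda_k$ can be expanded to a model of $\eta$: let $Q$ contain the elements from which arbitrarily many steps are possible. So it satisfies $\chi$. By compactness, $\varphi_1\wedge\lambda_k\models\chi$ for some $k$, and therefore
$$\varphi_1\wedge\psi\wedge\lambda_k\models\lambda_{k+1}.$$
But by Observation 1.2.2, $\varphi_1\wedge\psi$ has an infinite model. In it we may interpret $S$ as a single path of $k$ edges and $P$ as its first element, a contradiction. □

## 3.5 Uniform Interpolants without Counting

For a GF²-sentence we may ask for a uniform interpolant within GF². This is a different problem, since the sentence may have consequences which need counting.

**Theorem 3.5.1.** *Whether a GF²-sentence has a uniform $\Sigma$-interpolant in GF² is decidable in 3ExpTime.*

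A *global bisimulation* between $\Sigma$-interpretations is a relation $Z$ which is total in both directions and preserves 1-types. Moreover, if $aZb$, then each neighbour of $a$ is $Z$-related to a neighbour of $b$ reached by the same 2-type, and vice versa.

Globally bisimilar interpretations satisfy the same GF²-sentences. For $\omega$-saturated interpretations the converse holds as well; this is the Hennessy–Milner property [2, 5].

Let $\varphi\in\mathrm{GF}^2$ and $\mathcal S\in\mathbf S(\varphi)$. Addition in $V$ is now idempotent. We define a system $\mathcal S^\sharp$ with monoid $V^T$ as follows.

- Its states are the non-empty sets $X\subseteq T$ whose members have the same 1-type.
- Its non-hidden arcs are the non-empty sets $Y$ of non-hidden arcs of one 2-type such that $s(Y)$ and $s(\bar Y)$ are states. The source of $Y$ is $s(Y)$, and its inverse is $\bar Y$.
- Its hidden arcs are the triples $(X,e,X')$ with $e$ hidden, $s(e)\in X$ and $s(\bar e)\in X'$. The source is $X$ and the inverse is $(X',\bar e,X)$. We say that this triple *contains* $e$.
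- The $t$-component of the weight of an arc is the sum of $w(e)$ over the arcs $e$ with source $t$ that it contains.
- $F_X:=\{v\mid v(t)\in F_t\text{ for all }t\in X\}$.
- Each required set $B$ becomes $\{X\mid X\cap B\neq\emptyset\}$.

**Lemma 3.5.2.**

1. *If $\mathcal S^\sharp$ accepts $\mathfrak I$, then $\mathcal S$ accepts an interpretation globally bisimilar to $\mathfrak I$.*
2. *If $\mathcal S$ accepts an interpretation globally bisimilar to $\mathfrak I$, then $\mathcal S^\sharp$ accepts a disjoint union of copies of $\mathfrak I$.*

*Proof.* For 1., let $r$ be an accepting run. Build a forest with one root labelled $(a,t)$ for each element $a$ and each $t\in r(a)$. For each link $(a,b)$ and each arc $e$ with source $t$ contained in $r(a,b)$, a node labelled $(a,t)$ gets a child labelled $(b,s(\bar e))$, linked to it by $e$.

The arc from a node to its parent also leads to one of its children. By idempotence, the sum at a node labelled $(a,t)$ is the $t$-component of the sum at $a$. So we have an accepting run of $\mathcal S$. The projection to $a$ is a global bisimulation, since each $t\in r(a)$ is a source in every non-hidden arc at $a$.

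For 2., let $r$ be an accepting run on $\mathfrak H$, and let $Z$ be a global bisimulation between $\mathfrak I$ and $\mathfrak H$. Give $a$ the state $X(a):=\{r(b)\mid aZb\}$. Give neighbours $a,a'$ the arc
$$\{r(b,b')\mid aZb,\ a'Zb',\ b\neq b',\ \mathrm{tp}(b,b')=\mathrm{tp}(a,a')\}.$$
By the forth condition, its source is $X(a)$. Give $a$ one stub for each triple $(X(a),r(b,b'),X(a'))$ such that $aZb$, $a'Zb'$ and $(b,b')$ is a hidden link. The set $G$ of all these stubs is closed under inverses.

By the back condition and totality, the $t$-component of the sum at $a$ is obtained by adding the sums at all $b$ with $aZb$ and $r(b)=t$. It lies in $F_t$, as $F_t$ is closed under addition. We thus have a $G$-run which achieves all goals, and Lemma 2.2.2 applies. □

*Proof of Theorem 3.5.1.* Let $\Gamma$ be the set of GF²-sentences over $\Sigma$ implied by $\varphi$. Let $\rho_k^\sharp$ be formed for the family $\{\mathcal S^\sharp\mid\mathcal S\in\mathbf S(\varphi)\}$. We show that $\Gamma$ and $\{\rho^\sharp_k\mid k<\omega\}$ have the same models.

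By the first part of Lemma 3.5.2, all interpretations accepted by this family satisfy $\Gamma$. By Theorem 2.3.1, each member of $\Gamma$ then follows from some $\rho_k^\sharp$.

Conversely, let $\mathfrak I\models\Gamma$, without loss of generality $\omega$-saturated. By compactness, there is an $\omega$-saturated model of $\varphi$ which satisfies the same GF²-sentences over $\Sigma$. Its reduct is globally bisimilar to $\mathfrak I$. The second part of Lemma 3.5.2, Theorem 2.3.1 and Observation 1.2.2 give $\mathfrak I\models\rho_k^\sharp$ for all $k$.

By compactness, $\Gamma$ is equivalent to a finite subset of itself iff the chain $(\rho_k^\sharp)$ is eventually constant. The family has doubly exponential size, so Lemma 3.4.2 decides this in triply exponential time. □

# 4. Finite Interpretations

Lemma 2.2.2 matches stubs by adding infinitely many copies. In a finite interpretation their numbers have to balance, and this suffices to detect errors in a computation.

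## 4.1 The Finite Conservative Extension Problem

**Theorem 4.1.1.** *Deciding finite conservative extensions in GC² is $\Pi^0_1$-complete. This holds already if counting is used only to state that roles or their inverses are functional.*

A *two-counter machine* has finitely many transitions $(p,\mathit{op},q)$, where $\mathit{op}$ is $\mathsf{inc}_i$, $\mathsf{dec}_i$ or $\mathsf{zero}_i$ for $i\in\{1,2\}$. It has an initial and a final state.

A *trace* is a non-empty word of consecutive transitions leading from the initial to the final state. The *$i$-balance* of a word is its number of $\mathsf{inc}_i$ minus its number of $\mathsf{dec}_i$. A trace is *valid* if, for both $i$, no prefix has negative $i$-balance and every prefix ending in $\mathsf{zero}_i$ has $i$-balance zero. The existence of a valid trace is $\Sigma^0_1$-complete [12].

We use a binary symbol $S$ and a unary symbol for each transition. The sentence $\varphi_1$ states:

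1. $S$ and its inverse are functional.
2. Each element carries exactly one transition, and transitions along $S$ are consecutive.
3. Elements without $S$-predecessor carry a transition leaving the initial state.
4. Elements without $S$-successor carry a transition entering the final state.
5. Some element has no $S$-predecessor.

Let $\mathsf{Inc}_i(x)$, $\mathsf{Dec}_i(x)$ and $\mathsf{Zero}_i(x)$ be the disjunctions of the corresponding transition symbols. With a fresh unary symbol $X$ and a fresh binary symbol $R$, let $\mathrm{more}(U,U')$ be
$$\forall x\,\neg\exists^{\geq2}y\,Ryx\ \wedge\ \forall x\big(Xx\wedge U'x\to\exists y(Rxy\wedge Xy\wedge Uy)\big)\ \wedge\ \exists x\big(Xx\wedge Ux\wedge\neg\exists y\,Ryx\big).$$
On a finite domain, $R$ can be chosen to satisfy this sentence iff $|X\cap U|>|X\cap U'|$.

The sentence $\varphi_2$ states that $X$ is closed under $S$-predecessors and that, for some $i\in\{1,2\}$, one of the following holds:

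- (a) $\mathrm{more}(\mathsf{Dec}_i,\mathsf{Inc}_i)$;
- (b) $\mathrm{more}(\mathsf{Inc}_i,\mathsf{Dec}_i)$, and each element of $X$ without an $S$-successor in $X$ satisfies $\mathsf{Zero}_i$.

**Lemma 4.1.2.** *$\varphi_1\wedge\varphi_2$ is a finite conservative extension of $\varphi_1$ iff the machine has no valid trace.*

*Proof.* Suppose that there is no valid trace, and take a finite model of $\varphi_1$. An element without predecessor starts a finite $S$-path, which spells a trace. Some prefix of it shows that this trace is not valid. Interpreting $X$ by this prefix, we can satisfy (a) or (b). So every finite model of $\varphi_1$ can be expanded to a model of $\varphi_2$, and there are no new consequences.

Now let $u$ be a valid trace. Let $\psi_u$ say that each element without predecessor starts a maximal $S$-path spelling $u$, and that each element is reached from such an element in fewer than $|u|$ steps. Nested guarded quantifiers express this in the signature of $\varphi_1$. The models of $\varphi_1\wedge\psi_u$ are the non-empty disjoint unions of copies of $u$, and there is a finite one.

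Suppose that a finite one could be expanded to a model of $\varphi_2$. Then $X$ is a union of finitely many prefixes of copies of $u$. Each has non-negative $i$-balance, which excludes (a). Under (b), each non-empty prefix ends in $\mathsf{zero}_i$ and so has $i$-balance zero. This contradicts $\mathrm{more}(\mathsf{Inc}_i,\mathsf{Dec}_i)$.

Hence $\neg\psi_u$ is a finite consequence of $\varphi_1\wedge\varphi_2$ but not of $\varphi_1$. □

*Proof of Theorem 4.1.1.* Hardness follows from Lemma 4.1.2. Finite satisfiability in GC² is decidable [17]. So a new consequence, if there is one, is found by enumerating all sentences. □

# 5. Conclusion

Counting does not raise the complexity of conservative extensions in the guarded two-variable fragment, provided that infinite interpretations are admitted. The chain $(\rho_k)$ describes all consequences in a given signature, and one game decides both whether a sentence implies the chain and whether the chain stabilises. Over finite interpretations the problem is undecidable, although finite satisfiability in GC² is no harder than satisfiability.

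## 5.1 Future Work

We have not determined the exact complexity of uniform interpolant existence for GF². Section 4 uses the new consequence $\neg\psi_u$, which is not a concept inclusion, so it does not settle finite conservative extensions of $\mathcal{ALCQI}$-TBoxes in the sense of [13]. For Horn TBoxes, finite reasoning reduces to unrestricted reasoning [11], which may offer a way into that problem.
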